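# Valence band edges from photoemission without a surface model: general theory and GaN(0001)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulk band energies are shown to follow exactly from one-step photoemission spectra without knowledge of the surface or of the matrix elements. For a crystal with couplings of finite range, constant-final-state spectra obey linear relations with polynomial coefficients. Generically, the roots of the coefficient of lowest degree are the bulk band energies at the complex wave vectors of the final state. With $d$ emitting surface orbitals, $d^2+2$ spectra suffice, even if surface emission fills the gap, and the order $d^2$ cannot be reduced. Given the final-state wave vectors, finitely many spectra fix the valence band maximum and the band width, with no error from $k_\perp$ broadening. In the nearest-neighbor model of GaN(0001), three spectra give the valence band maximum in closed form. For any known energy broadening its statistical error is of order $N^{-1/2}$ for $N$ counts.

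## I. Introduction

Band offsets and band bending in GaN are referred to the valence band maximum (VBM), which is usually located by photoemission. Strasser, Solterbeck, Starrost and Schattke [1] compared one-step calculations with the spectra of Dhesi *et al.* [2]. They found that extrapolating the leading edge misplaces the VBM by 1.0 eV, and they obtained a band width of 7.2 eV. Their analysis needed a surface geometry [3], calculated matrix elements and final states, and a choice between two trial band structures. The surface matters: states extending about 2 eV above the VBM were later reported for N-polar GaN [4].

The other established methods also depend on models. Fitting a broadened density of states [5] is limited by the calculation behind it [6], which has prompted the use of GW theory [7]. Constant-final-state spectroscopy combined with electron diffraction controls $k_\perp$ [8]. Its peaks are still displaced by the damping of the final state, typically by a few tenths of an eV near band extrema, and this is regarded as the intrinsic accuracy of band mapping [9]. Interference of Bloch waves causes further shifts [10]. Recent first-principles schemes [11] compute the photocurrent of a given surface.

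Here we solve the inverse problem for an unknown surface, in a class of models that includes the LCAO scheme of Ref. [1]. Combining spectra at different final energies eliminates the surface exactly. We know of no earlier method that does so.

Several ingredients are known. Resonance denominators from damped final states belong to standard one-step theory [12], and have been used for surface state intensities and line shapes [13]. Cancelling a common unknown between channels is the idea of blind identification in signal processing [14]. Inverse spectral theory covers periodic scalar chains with finite or rapidly decaying perturbations [15]. Our dimension count follows one used in phase retrieval [16].

Section II defines the model. Section III derives the relations between spectra, applies them to normal and off-normal emission, and determines how much data is needed. The work is analytical, and no measurements are reanalyzed.

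## II. Theory

We fix $\mathbf k_\parallel$ and group the orbitals into layers $l=0,1,\dots$ of $m$ orbitals each, so that only adjacent layers couple. The Hamiltonian $H$ and the overlap $S$ are bounded and Hermitian, with $S\ge\text{const}>0$. For $l\ge1$ the operator $L(z)=zS-H$ has the bulk form

$$(L\psi)_l=L_-\psi_{l-1}+L_0\psi_l+L_+\psi_{l+1}.\tag{1}$$

Layer 0 may be modified and coupled to any number of outer states. Finitely many of these emit, and together with layers 0 and 1 they span the surface space $\mathcal V$, of dimension $d$. The other outer states act as an arbitrary surface self-energy. This covers relaxation, adlayers, band bending of finite depth, and continua of gap states.

The complex band structure is the curve $\mathcal C$ given by $\det L(\lambda,z)=0$, $\lambda\ne0$, where

$$L(\lambda,z)=\lambda^{-1}L_-+L_0+\lambda L_+=zS(\lambda)-H(\lambda),\qquad \lambda=e^{iq},\quad q=k+i\kappa .$$

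Write the half-space Green's function as $G(z)=L(z)^{-1}=\int\Lambda(dE)/(z-E)$. Let $\varphi$ be the vector of matrix elements between the orbitals and the time-reversed LEED state. If the final state is held fixed and the photon energy is scanned, the flux-normalized spectrum is

$$I(dE)=f(E)\,\varphi^\dagger\Lambda(dE)\,\varphi .\tag{2}$$

The occupation $f$ is positive below $E_F$. We treat $I$ as a measure, so that sharp surface states are included.

As in Ref. [1], the final state inside the crystal is a finite sum of damped Bloch waves. Thus $\varphi_l=\sum_\beta u_\beta\lambda_\beta^l$ for $l\ge2$, with $0<|\lambda_\beta|<1$. We assume that $S(\lambda_\beta)^{-1}H(\lambda_\beta)$ exists and is diagonalizable. Expanding $S(\lambda_\beta)^{-1}u_\beta$ over its eigenspaces gives

$$\varphi=s+\sum_\alpha S\chi_\alpha,\qquad s\in\mathcal V .\tag{3}$$

Here $\chi_\alpha$ equals $\lambda_\alpha^lv_\alpha$ on the layers $l\ge1$ and vanishes elsewhere, with $v_\alpha\neq0$ and $L(\lambda_\alpha,\varepsilon_\alpha)v_\alpha=0$. We call each term of the sum a transition. Its energy $\varepsilon_\alpha$ is a bulk band energy at a complex wave vector of the final state. The unknown amplitude $s$ contains all surface emission.

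We consider $J$ final states, labeled $j$, with at most $n$ transitions each. We assume:

**(A)** Every irreducible component of $\mathcal C$ contains a nonconstant real band that reaches below $E_F$.

**(B)** The energies $\varepsilon_{j\alpha}$ and their complex conjugates are all distinct.

Condition (A) excludes flat bands and empty bands that are algebraically disconnected from the occupied ones. Degenerate bands are allowed.

Let $R$ be the $d\times d$ block of $f\Lambda$ on $\mathcal V$. We say that the surface has rank $r$ if

$$R(dE)=\sum_{a=1}^rT_a(E)\,\nu_a(dE),\tag{4}$$

where the $\nu_a$ are complex measures and the $T_a$ are polynomial matrices, of degree at most $\tau$, that are linearly independent at every complex $E$. Taking matrix units for the $T_a$ shows that $r=d^2$, $\tau=0$ is always admissible.

## III. Results and discussion

### A. Electronic structure

A truncated Bloch wave $\chi$ fails to solve the Schrödinger equation only at the surface. By Eq. (1), the vector $b=L(\varepsilon)\chi$ has just two nonzero layers,

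$$b_0=\lambda L_+(\varepsilon)v,\qquad b_1=-L_-(\varepsilon)v .\tag{5}$$

Since $\Lambda(dE)H=E\,\Lambda(dE)S$, we have $\Lambda(dE)b=(\varepsilon-E)\Lambda(dE)S\chi$. Inserting this into Eq. (2) gives

$$I_j=w_j^\#R\,w_j,\qquad w_j(E)=s_j+\sum_\alpha\frac{b_{j\alpha}}{\varepsilon_{j\alpha}-E},\tag{6}$$

where $w^\#(z)=w(\bar z)^\dagger$. All spectra therefore contain the same matrix $R$. We clear denominators with

$$p_j(E)=\prod_\alpha(E-\varepsilon_{j\alpha})(E-\bar\varepsilon_{j\alpha}),\qquad P_j=w_j\prod_\alpha(E-\varepsilon_{j\alpha}),$$

and obtain

$$p_jI_j=P_j^\#R\,P_j,\qquad \deg P_j\le n .\tag{7}$$

We must exclude that $R$ annihilates the residues $b$ in Eq. (6). The reason it cannot is that a propagating Bloch wave carries current, whatever the surface.

Let $\rho(E)$ be the density of the absolutely continuous part of $R$. By Rellich's theorem [17], the real bands and their eigenvectors can be chosen analytic in $k$. Take a point $E=\varepsilon(k)$ with $\varepsilon'(k)>0$ at which no different band crosses. Any eigenvector $v$ at this point extends analytically in $q$.

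For $z=E+i\eta$ with small $\eta>0$, the solution of $\varepsilon(q)=z$ has $\operatorname{Im}q>0$. Then $\chi$ is normalizable and $G(z)b=\chi$. The block of $G(E+i0)$ on $\mathcal V$ exists for almost every $E$, and there

$$b^\dagger G(E+i0)\,b=b^\dagger\chi=-\lambda\,v^\dagger L_+v .$$

Differentiating $L(e^{ik},\varepsilon(k))v(k)=0$ gives $2\operatorname{Im}(\lambda v^\dagger L_+v)=\varepsilon'v^\dagger S(\lambda)v$. Hence, for almost every such $E<E_F$,

$$b^\dagger\rho(E)\,b=\frac{f(E)}{2\pi}\,\varepsilon'(k)\,v^\dagger S(\lambda)v>0 .\tag{8}$$

We now carry this to complex $q$. Let $\mathcal N$ be the space of rational matrices $X(E)$ with $\operatorname{tr}X\rho=0$ almost everywhere. Choose polynomial matrices $Y_1,Y_2,\dots$ that form a basis, over the rational functions, of

$$\{Y:\ \operatorname{tr}XY=0\ \text{ for all }X\in\mathcal N\}.$$

Bases of both spaces stay linearly independent at all but finitely many $E$. Therefore $\rho(E)$ lies in the span of the $Y_a(E)$ for almost every $E$.

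Let $Z$ be the set of points $(\lambda,\varepsilon)\in\mathcal C$ at which some eigenvector $v\ne0$ gives $Y_a(\varepsilon)b=0$ for all $a$.

*The set $Z$ is finite.* It is defined by the vanishing of minors of a linear system for $v$, so it is algebraic. If it were infinite, it would contain a component of $\mathcal C$, and by (A) a nonconstant real band reaching below $E_F$. This band is analytic and periodic over some multiple of $2\pi$. It therefore has $\varepsilon'>0$ on an interval below $E_F$ that is free of crossings. There $\rho b=0$ would hold almost everywhere, contradicting Eq. (8).

The set $Z$ does not depend on the final states.

### B. Relations between spectra

**Result 1.** *Assume (A) and (B), and let the transitions avoid the finite set $Z$. Let $J\ge r+2$. For Lebesgue-almost all surface amplitudes $s_1,\dots,s_J$ and every $j$, a polynomial $c$ admits a relation*

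$$c(E)\,I_j=\sum_{i\ne j}c_i(E)\,I_i\tag{9}$$

*with polynomials $c_i$ if and only if $p_j$ divides $c$. For $c=p_j$ one can take $\deg c_i\le D=2r(2n+\tau)+2n$.*

Thus $p_j$ is the monic polynomial of lowest degree that solves the linear problem (9). This problem contains only the spectra. Upper bounds for $r$ and $D$ are enough to pose it.

*Necessity.* Write the relation as $\sum_ic_iI_i=0$ with $c_j=-c$. By Eq. (6), $\sum_ic_iw_iw_i^\#$ belongs to $\mathcal N$. Hence

$$\sum_ic_i(z)\,w_i^\#(z)Y_a(z)w_i(z)=0$$

identically in $z$, for every $a$. By (B), only $w_j$ has a pole at $\varepsilon=\varepsilon_{j\alpha}$. Its residue gives

$$c(\varepsilon)\,w_j^\#(\varepsilon)\,Y_a(\varepsilon)\,b_{j\alpha}=0 .$$

The transition is not in $Z$, so $Y_a(\varepsilon)b_{j\alpha}\ne0$ for some $a$. The row $w_j^\#(\varepsilon)$ equals $s_j^\dagger$ plus a fixed row. For $s_j$ outside a hyperplane we conclude that $c(\varepsilon)=0$. The complex conjugate relation gives $c(\bar\varepsilon)=0$, so $p_j$ divides $c$.

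*Sufficiency.* Define polynomial vectors $A_i$ with the $r$ components $A_{ia}=P_i^\#T_aP_i$. Their degree is at most $\delta=2n+\tau$, and $p_iI_i=\sum_aA_{ia}\nu_a$. Select $r+1$ reference states different from $j$. We claim that generically their vectors $A_i(z)$ span $\mathbb C^r$ at every complex $z$.

Treat $s_i$ and $\bar s_i$ as independent complex variables. First let $z$ be a root of none of the reference $p_i$. Failure to span means that, for some $\xi\in\mathbb P^{r-1}$,

$$w_i^\#(z)\Big[\sum_a\xi_aT_a(z)\Big]w_i(z)=0$$

for all $r+1$ references. The bracket is nonzero. For fixed $(z,\xi)$ these are therefore $r+1$ nontrivial equations in disjoint sets of variables. The pair $(z,\xi)$ has only $r$ parameters, so the amplitudes for which a solution exists lie in a hypersurface.

Next let $z$ be one of the finitely many roots. By (B) it belongs to a single reference, which we omit. This leaves $r$ equations and $r-1$ parameters, with the same conclusion. A nonzero polynomial in $(s,\bar s)$ vanishes only on a null set, which proves the claim.

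The $r\times r$ minors $M_t$ of the reference vectors thus have no common zero. Hence $\sum_th_tM_t=1$ for some polynomials $h_t$. Division by a minor of highest degree lets us take $\deg h_t\le r\delta$. Cramer's rule expresses $M_tA_j$ through the reference vectors, with coefficients of degree at most $r\delta$. Therefore $A_j=\sum_ig_iA_i$ with $\deg g_i\le2r\delta$, and

$$p_jI_j=\sum_ig_ip_iI_i .$$

This completes the proof.

Some restriction on the amplitudes is unavoidable. For a single band with $S=1$, the vector $(H-\bar\varepsilon)(H-\varepsilon)^{-1}s$ contains a transition at $\varepsilon$, but it has the same spectrum as the pure surface vector $s$.

### C. Normal emission

We first treat GaN(0001) in an orthogonal $sp^3$ basis with nearest-neighbor coupling and without spin-orbit interaction. Consider any $(1\times1)$ stack of atomic planes with $C_{3v}$ symmetry and one atom per plane and cell. The Ga adlayer geometry of Refs. [1,3] is an example. The parameters of finitely many planes may be changed arbitrarily, provided adjacent planes remain coupled.

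Light polarized along $x$ in the surface plane selects the $p_x$ orbitals, which contain the VBM. At $\mathbf k_\parallel=0$ they form a real tridiagonal chain $e_1,e_2,\dots$, numbered from the top. The three-term recursion gives $e_a=\pi_a(H)e_1$ with real polynomials $\pi_a$ and $\pi_1=1$. Hence

$$R_{ab}=\pi_a\pi_bR_{11}.$$

The rank is $r=1$, with $\tau=2d-2$. *Three spectra therefore suffice, however thick the disturbed region is.*

With $q$ measured per bilayer, the bulk bands obey

$$(E-e_{\rm N})(E-e_{\rm Ga})=t_1^2+t_2^2+2t_1t_2\cos q ,\tag{10}$$

where $t_1t_2<0$ places the VBM at $\Gamma$. This curve is irreducible. Otherwise its two roots $\lambda$ would be polynomials in $E$ with product 1, and hence constants. So (A) holds.

Let one of the three final states be a single Bloch wave of known $q=k+i\kappa$, with transitions in both bands of Eq. (10). The two energies have a real sum. Result 1 therefore returns four roots $E_0\pm g\pm iy$, with $g,y>0$.

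Equation (10) has the form $(E-E_0)^2=C-B\cos q$ with $B>0$. Its imaginary and real parts give

$$2gy=B\,|\sin k|\sinh\kappa,\qquad g^2-y^2=C-B\cos k\cosh\kappa .$$

The VBM is $E_0-\sqrt{C-B}$, that is,

$$E_{\rm VBM}=E_0-\left[g^2-y^2-2gy\,\frac{1-\cos k\cosh\kappa}{|\sin k|\sinh\kappa}\right]^{1/2}.\tag{11}$$

This is exact for any damping. The final state does not have to be near $\Gamma$.

Equation (11) uses a conduction band root, which may be poorly determined by the data. The next statement uses only the roots of the band of interest and does not assume nearest-neighbor coupling.

Let $\varepsilon(q)$ be an even, $2\pi$-periodic band, unfolded in the case of wurtzite. Let a final band run along $q=k+i\kappa(k)$ for $0\le k\le\pi$, with $\kappa$ continuous and positive. Extend $\kappa$ evenly and periodically, and put $h(k)=\operatorname{Re}\varepsilon(k+i\kappa(k))$. This is the real part of the corresponding root.

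**Result 2.** *If $\varepsilon$ is analytic for $|\operatorname{Im}q|<\kappa(\operatorname{Re}q)$ and continuous up to the boundary, then at real $k$*

$$\varepsilon(k)=\int h\,d\omega_k ,\tag{12}$$

*where the probability measure $\omega_k$ depends only on the function $\kappa$. A uniform error $\eta$ in $h$ changes a band edge by at most $\eta$, and a band width by at most $2\eta$.*

Indeed, $\operatorname{Re}\varepsilon$ is harmonic on the region, taken modulo $2\pi$. It has equal values at $q$, $\bar q$ and $-q$, so the scan supplies it on the entire boundary. Equation (12) is the solution of this Dirichlet problem, with $\omega_k$ the harmonic measure. The error bounds follow because $\omega_k$ is a probability measure.

For constant damping,

$$\varepsilon(k)=\int_{-\infty}^{\infty}\frac{h(k')\,dk'}{2\kappa\cosh[\pi(k-k')/2\kappa]} .\tag{13}$$

As a check, the band $\cos\ell q$ has $h=\cos\ell k\cosh\ell\kappa$, and the kernel has the Fourier transform $1/\cosh\ell\kappa$. Once the roots are known, removing the $k_\perp$ broadening is thus an average, and it does not amplify errors.

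### D. Normal emission – comparison with the leading edge

A solvable example shows the difference between the two methods. Take one orbital per layer, hopping $t>0$, a level shift $U$ on layer 0, and $\varphi_l=\lambda^l$ for $l\ge0$. With $\varepsilon=2t\cos q$, the vector $(H-\varepsilon)\varphi$ equals $U-t/\lambda$ on layer 0 and vanishes elsewhere. Hence

$$|E-\varepsilon|^2\,I=|U-t/\lambda|^2R_{00},\qquad \frac{I_1}{I_2}=\text{const}\times\frac{|E-\varepsilon_2|^2}{|E-\varepsilon_1|^2}.\tag{14}$$

For $U>t$ there is a surface state with amplitudes $(t/U)^l$ and energy $U+t^2/U$.

Choose $4t=7.2$ eV and $\kappa=0.26$, which corresponds to an escape depth of 5 Å at a layer spacing of 2.6 Å. For $U=3.73$ eV the surface state lies 1.0 eV above the band. At $k=0$ its share of the total intensity is

$$\frac{(1-t^2/U^2)(1-\lambda^2)}{(1-\lambda t/U)^2}=0.79 .$$

The leading edge then lies about 1 eV too high. These numbers are an illustration and not a fit to GaN.

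The roots in Eq. (14) do not depend on $U$. At fixed $\kappa$ they lie on an ellipse with semiaxes $2t\cosh\kappa$ and $2t\sinh\kappa$, whose foci are the band edges $\pm2t$. Since $(\operatorname{Im}\varepsilon)^2$ is quadratic in $\operatorname{Re}\varepsilon$, three roots with different real parts determine the ellipse. In this case the VBM and the band width follow without knowing $k$ or $\kappa$.

### E. Off-normal emission

We return to the general model at arbitrary $\mathbf k_\parallel$, including zero. Several bands and Bloch waves may now contribute, and Result 1 does not say which root belongs to which. The assignment turns out to be unnecessary.

**Result 3.** *Let the conclusion of Result 1 hold, with $J\ge6m^2+3m+1$. Let each final state contain a wave with known factor $\lambda_j$ that has a transition on every component of $\mathcal C$. For almost all values of the Bloch factors, the components of $\mathcal C$ are exactly the irreducible curves that*

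1. *have degree at most $2m$ in $\lambda$ and at most $m$ in $z$, and*
2. *contain, for every $j$, a point $(\lambda_j,z_j)$ with $p_j(z_j)=0$.*

The spectra then determine every bulk band at this $\mathbf k_\parallel$, and with them the band edges and widths.

The components clearly have both properties. For the converse, call a point $(\lambda_j,z_j)$ false if $z_j$ is a conjugated energy or belongs to another Bloch wave. Away from branch points, such a $z_j$ is locally a nonconstant antiholomorphic function of $\lambda_j$, or a nonconstant holomorphic or antiholomorphic function of an independent Bloch factor. In neither case can a nonzero polynomial in $(\lambda_j,z_j)$ vanish identically.

There are $W=(2m+1)(m+1)$ admissible monomials. Evaluate them at $W$ false points belonging to different $j$. Choosing the points one at a time shows that the determinant is not identically zero. It is real analytic in the Bloch factors, so it is nonzero almost everywhere.

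An admissible curve therefore passes through false points for at most $W-1$ values of $j$. It shares at least $J-W+1>4m^2$ points with $\mathcal C$. By Bézout's theorem on $\mathbb P^1\times\mathbb P^1$, two curves of these degrees without a common component meet in at most $4m^2$ points. The curve is thus a component of $\mathcal C$.

### F. Requirements on experiment

For an unrestricted surface, the number of spectra must grow as $d^2$, whatever method is used.

**Result 4.** *(i) Take any half-space with $d_0$ surface orbitals, any real shift $\Delta$, and $d>d_0$. There is an adsorbate with $d-d_0$ emitting orbitals that has the following property. For $J\le(d-d_0)^2$ final states obeying (B), and an open set of amplitudes, identical spectra are produced by a second system with $d$ surface orbitals whose bulk bands are all shifted by $\Delta$.*

*(ii) Let the conclusion of Result 1 hold. Let any second system, with the same bounds $d$ and $n$ and arbitrary amplitudes, give the same spectra. Then all but at most $4nd^2$ roots of $p_1\cdots p_J$ are also roots for the second system.*

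With $n$ transitions per state, $2d^2+1$ spectra thus rule out a displacement of all the energies, while $(d-d_0)^2$ need not.

For (i), the factor $f$ is common to both systems and can be dropped. Replacing $H$ by $H+\Delta S$ translates each spectrum by $\Delta$. The resulting change $\delta I_j$ has total weight zero. Let $\nu$ be the normalized sum of $\operatorname{tr}R$ and its translate. Since $w_j$ is bounded on the real axis, $|\delta I_j|\le\text{const}\cdot\nu$.

Any compactly supported positive matrix measure of total weight $\mathbb 1$ describes a decoupled adsorbate. Its Hamiltonian is multiplication by $E$ on the associated $L^2$ space, and its emitting orbitals are the constant vectors. Give the first system the adsorbate $\nu\mathbb 1$.

Choose adsorbate amplitudes $a_j$ for which the matrices $a_ja_j^\dagger$ are linearly independent. There are then Hermitian $X_j$ with $a_i^\dagger X_ja_i=\delta_{ij}$. Scaling up the $a_j$ makes the $X_j$ small. On an open set of amplitudes, therefore,

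$$R'=\nu\mathbb 1-\sum_jX_j\,\delta I_j$$

is positive and has total weight $\mathbb 1$. The shifted crystal with adsorbate $R'$ reproduces every spectrum.

For (ii), mark the second system by a tilde. Equation (7) holds for it without (A) or (B). Among the matrices $\tilde P_j\tilde P_j^\#$ choose a maximal subset that is independent over the rational functions. It has at most $d^2$ members and a nonzero maximal minor $M$ of degree at most $2nd^2$.

For $j$ outside the subset, Cramer's rule gives a relation (9) with $c=M\tilde p_j$. Hence $p_j$ divides $M\tilde p_j$. By (B), at most $2nd^2$ roots of these $p_j$ can fail to be roots of $\tilde p_j$. The subset accounts for at most $2nd^2$ further roots, which proves (ii).

Finally we include broadening and noise. Let the photon bandwidth and a constant hole lifetime act through a known probability density $K$, for example a Voigt profile.

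**Result 5.** *Let the conclusion of Result 1 hold, and let spectrum $j$ be recorded as a Poisson process of intensity $N(K*I_j)$. Then the roots of every $p_j$ can be estimated with an error of order $N^{-1/2}$ in probability, however wide $K$ is.*

Since $\hat K(0)=1$, the transform $\hat K$ has no zero on some interval $[-t_0,t_0]$. Choose $\theta\ne0$ with a smooth Fourier transform supported there. For $J(D+1)$ points $x_a$ form the matrix

$$F_{a,(i,\ell)}=\int\theta(x_a-E)\,E^\ell\,I_i(dE),\qquad0\le\ell\le D .\tag{15}$$

For almost every choice of points, the null vectors of $F$ are exactly the relations of degree at most $D$. To see this, note that a nonzero measure $\mu$ of compact support has an entire Fourier transform, so that $\theta*\mu$ is a nonzero analytic function. A basis of the span of the $E^\ell I_i$ thus yields independent analytic functions. Their evaluation determinant is nonzero almost everywhere.

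The entries of $F$ are estimated by standard Fourier deconvolution. For a test function $g$ in Eq. (15), define $\hat\psi(t)=\hat g(t)/\hat K(-t)$. Then $\psi$ is bounded, and $\int\psi(E')K(E'-E)\,dE'=g(E)$. The sum of $\psi/N$ over the recorded electrons is unbiased for the entry and has variance $O(1/N)$.

Now project the columns $(j,\ell)$ onto the orthogonal complement of all columns with $i\ne j$. By Result 1, the projected columns with $\ell<\deg p_j$ are independent. The next one depends on them, and the coefficients of this dependence are those of $p_j$.

In the estimated matrices, discard singular values below $N^{-1/4}$. All ranks are then correct with probability tending to one. At fixed rank the projector is a locally Lipschitz function of the matrix [18]. The same holds for the least-squares coefficients and for the simple roots of $p_j$. This proves Result 5. Equation (11) is smooth in the roots, so the VBM inherits the rate.

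## IV. Conclusion

In the one-step model with couplings of finite range, the surface can be eliminated exactly from a finite set of spectra. The bulk band energies at complex wave vectors follow from a linear problem. With known final-state wave vectors they give the VBM and the band width. The surface geometry, matrix elements and trial band structures used in Ref. [1] are not needed. The intrinsic shifts of Ref. [9] limit the accuracy of peak positions, but in this model they do not limit the accuracy of the band energies.

The general results hold for generic amplitudes and Bloch factors. We have neglected an energy dependence of the bulk hole lifetime, the inelastic background, and the spread of final energies accepted by the analyzer. The constant in the $N^{-1/2}$ law has not been estimated, and it may be large for thick surface regions or roots far from the occupied bands. We give no revised numbers for GaN. They require flux-normalized constant-final-state spectra, for which normal emission with in-plane polarization is the simplest case.
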